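# Completed symplectic cohomology and Hamiltonian torus actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Venkatesh showed that the reduced symplectic cohomology of a disk bundle in a negative line bundle is a sum of generalized eigenspaces in quantum cohomology. For the full completed theory she needed a toric base. We compute the full completed theory for Hamiltonian actions of tori of any rank on closed or convex weak⁺ monotone manifolds. The Seidel elements single out finitely many fibres of the moment map. If a compact set contains some of these fibres and misses the others, its symplectic cohomology is the corresponding summand of the cohomology of the whole manifold. The set need not be invariant or a domain. For negative line bundles this removes the toric hypothesis, and we also compute the invariant of every disk and annulus bundle over the Novikov ring, including torsion.

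## 1. Introduction

Let $\Lambda$ be the Novikov field over a field $\mathbb F$, with variable $T$, valuation $\operatorname{val}$, valuation ring $\Lambda_0$ and maximal ideal $\Lambda_{>0}$. In statements about line bundles and toric manifolds we take $\mathbb F=\mathbb C$.

For compact $K\subset M$, let $SH_M(K;\Lambda_0)$ be the relative symplectic cohomology [Va, G], that is, the cohomology of the completed Floer telescope. Put $SH_M(K;\Lambda)=SH_M(K;\Lambda_0)\otimes\Lambda$.

### 1.1. Previous results

Let $E\to B$ be a weak⁺ monotone negative line bundle. Let $\mu:E\to[0,\infty)$ be the moment map of fibre rotation, so that the fibres of $D_b=\{\mu\le b\}$ have area $b$. Write $c_1^E$ for the pullback to $E$ of the first Chern class of the bundle. Write $QH_\lambda(E)$ for the generalized $\lambda$-eigenspace of quantum multiplication by $c_1^E$.

Ritter [R1] proved that $SH(E)=QH(E)/QH_0(E)$. The main theorem of Venkatesh [Ve] is
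$$\overline{SH}(D_b)\cong\bigoplus_{\operatorname{val}\lambda\le b}QH_\lambda(E).\tag{1.1}$$
(The action $b$ of the simple fibre orbit is written $k\pi R^2$ there.) The reduced theory $\overline{SH}$ completes only the cocycles. She identifies it with the full completed theory $\widehat{SH}$ when $B$ is toric, and leaves open how generally the two agree.

Later computations concern particular one-parameter families of domains.

- Albers and Kang [AK] computed the Rabinowitz Floer homology of circle bundles in $E$, for bases that are aspherical or have $c_1$ proportional to $\omega$.
- Dickstein and Ganor [DG] computed the invariant over $\Lambda_0$ for toric balls in $\mathbb{CP}^n$, their complements and their boundaries.
- Jo and Kang [JK] treated circle and annulus bundles around a hyperplane section of a monotone manifold. They work over $\mathbb Z$, with the Novikov variable inverted.

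For torus actions on closed monotone manifolds, Entov and Polterovich [EP] found a superheavy fibre of the moment map. By [MSV], compact sets disjoint from it have vanishing $SH_M(\,\cdot\,;\Lambda)$. For closed toric manifolds, critical points of the potential give heavy fibres, and nondegenerate ones give superheavy fibres [FOOO, Theorem 21.1].

### 1.2. Setting

Throughout, $(M,\omega)$ is connected and, as in [Ve], **weak⁺ monotone**. This means that no spherical class $A$ has $\omega(A)>0$ and $2-\frac12\dim M\le c_1(A)<0$.

A torus $\mathbb T=\mathfrak t/\mathfrak t_{\mathbb Z}$ acts effectively on $M$ with moment map $\mu:M\to\mathfrak t^*$. We write $\mu_\xi=\langle\mu,\xi\rangle$, and $X_\xi$ for its Hamiltonian vector field. We assume one of the following.

- **Closed case.** $M$ is closed. Put $\mathfrak t_+=\mathfrak t$ and $\mathcal S=QH(M;\Lambda)$.
- **Convex case.** Outside a compact set, $M$ is $((1,\infty)_r\times Y,\ d(r\alpha))$ for a closed contact manifold $(Y,\alpha)$. There $\mathbb T$ acts through an action on $Y$ that preserves $\alpha$, and the Reeb flow is a one-parameter subgroup of $\mathbb T$. Put $\mathfrak t_+=\{\xi:\alpha(X_\xi)>0\text{ on }Y\}$ and $\mathcal S=SH(M;\Lambda)$.

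In both cases $\mathfrak t_+$ is a nonempty open cone, and $\mu_\xi$ is proper and bounded below for $\xi\in\mathfrak t_+$. Negative line bundles are convex.

The algebra $\mathcal S$ is finite-dimensional (Lemma 3.1). It contains invertible even Seidel elements $z^\xi$, for $\xi\in\mathfrak t_{\mathbb Z}$, normalized as in (F3) below.

The even part of $\mathcal S$ is a finite product of local algebras. The residue field of each factor is a finite extension of $\Lambda$, so the valuation extends to it uniquely. The homomorphism $\xi\mapsto\operatorname{val}(z^\xi)$, computed in that field, is a point of $\mathfrak t^*$. Let $\Sigma\subset\mathfrak t^*$ be the finite set of these points. For $p\in\Sigma$, let $e_p$ be the sum of the units of the factors giving $p$, and put
$$\mathcal S_p=e_p\mathcal S,\qquad Z_p=\mu^{-1}(p),\qquad Z=\bigcup_{p\in\Sigma}Z_p .$$
Thus $\mathcal S=\bigoplus_p\mathcal S_p$, and every eigenvalue of $z^\xi$ on $\mathcal S_p$ has valuation $\langle p,\xi\rangle$. We call the $Z_p$ the **special fibres**. They are nonempty by Theorem 4.2.

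### 1.3. New results

**Theorem A.** *Let $K\subset M$ be compact.*

1. *Suppose that each special fibre is either contained in $K$ or disjoint from $K$. Then the restriction map $\mathcal S\to SH_M(K;\Lambda)$ is surjective, with kernel $\bigoplus_{Z_p\cap K=\emptyset}\mathcal S_p$. Hence, as algebras,*
$$SH_M(K;\Lambda)\cong\bigoplus_{Z_p\subset K}\mathcal S_p .$$
*The torsion of $SH_M(K;\Lambda_0)$ is killed by a single power of $T$. If $M$ is closed, this power is independent of $K$.*
2. *If $K$ is $\mathbb T$-invariant, then restriction $SH_M(K;\Lambda)\to SH_M(K\cap Z;\Lambda)$ is an isomorphism.*

In particular, for every compact $A\subset\mathfrak t^*$,
$$SH_M(\mu^{-1}(A);\Lambda)\cong\bigoplus_{p\in A\cap\Sigma}\mathcal S_p .\tag{1.2}$$
Points of $\Sigma$ may lie on the boundary of $A$, and $A$ may be a single point.

**Corollary B.** *Let $E$ be any weak⁺ monotone negative line bundle. For every compact $A\subset[0,\infty)$,*
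$$SH_E(\mu^{-1}(A);\Lambda)\cong\bigoplus_{\operatorname{val}\lambda\in A}QH_\lambda(E).$$
*Moreover $\overline{SH}(D_b)=\widehat{SH}(D_b)\cong SH_E(D_b;\Lambda)$ for every $b>0$.*

This contains (1.1), which we do not use. For line bundles we also determine the torsion. For $0\le a\le b$, let $\mathcal O_{a,b}$ be the $T$-adic completion of the subring $\Lambda_0[T^{-a}\zeta,\ T^b\zeta^{-1}]$ of $\Lambda[\zeta^{\pm1}]$.

**Theorem C.** *For $E$ as in Corollary B and $0\le a\le b$, there is an isomorphism of $\Lambda_0$-modules*
$$SH_E(\{a\le\mu\le b\};\Lambda_0)\cong\big(H^*(E;\Lambda_{>0})\otimes_{\Lambda_0}\mathcal O_{a,b}\big)\big/(\zeta-c_1^E),$$
*where $c_1^E$ acts by quantum product. The case $a=0$ is the disk bundle $D_b$.*

The estimate behind Theorem A also extends the special fibre theorem of [EP] beyond monotone manifolds, with no semisimplicity assumption. Let $c(e,f)$ denote the spectral invariant, normalized as in [EP].

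**Theorem D.** *Let $M$ be closed. There is a constant $C$ such that for all $p\in\Sigma$ and all $f\in C^\infty(M)$,*
$$\min_{Z_p}f-C\le c(e_p,f)\le\max_{Z_p}f+C .$$
*In particular $Z_p$ is $e_p$-superheavy. A fibre of $\mu$ that is not special is not heavy for any nonzero idempotent.*

**Toric example.** Let $M$ be a closed weak⁺ monotone toric Fano manifold, or a monotone toric negative line bundle. Let its moment polytope be $\{\langle\,\cdot\,,\nu_i\rangle\ge\lambda_i\}$. By [MT] and [R2], $\mathcal S$ is the Jacobian ring of $W=\sum_iT^{-\lambda_i}z^{\nu_i}$, with Seidel elements corresponding to monomials. So (1.2) gives local closed-string mirror symmetry for every compact subset $A$ of the polytope:
$$SH_M(\mu^{-1}(A);\Lambda)\cong\bigoplus_{y\in\operatorname{Crit}W,\ \operatorname{val}y\in A}\operatorname{Jac}(W)_y .$$

### 1.4. Method

Let $x$ be a component of $\mu-p$ that generates a circle action. Seidel's isomorphism controls the filtered Floer cohomology of the functions $jx$, for $j\in\mathbb Z$. The new step, Proposition 4.1, glues classes for these functions into a class for $-n|x|$, with a loss independent of $n$.

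The gluing uses Varolgunes' Mayer–Vietoris argument [Va]. We pass from circles to tori by products, as in [EP]. We then bound torsion by the product argument of Kislev and Shelukhin [KS]. Bounded torsion lets cohomology commute with completion; compare [GV]. Valuations of Seidel elements were used to evaluate spectral quasimorphisms on toric Fano manifolds in [OT].

## 2. Floer-theoretic input

This section fixes conventions and states the standard facts that we use.

A continuous function on $M$ or on $S^1\times M$ is **admissible** if it equals $\mu_\xi+\text{const}$ outside a compact set, for some $\xi\in\mathfrak t$. We call $\xi$ its slope. Let $\mathcal F$ be the space of admissible functions on $M$. Write $f\prec g$ if $g-f$ is everywhere positive and tends to $+\infty$ at infinity. For closed $M$, all conditions at infinity are vacuous.

If $\xi\in\mathfrak t_+$, then $\mu_\xi+s\succ0$ for large $s$. If $\rho\in\mathcal F$ and $\rho\succ0$, then every admissible function is bounded in absolute value by a multiple of $\rho$.

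A smooth admissible Hamiltonian $H$ is **regular** if it has no 1-periodic orbits near infinity and its contractible 1-periodic orbits are nondegenerate. Let $CF(H)$ be the $\mathbb Z/2$-graded free $\Lambda_0$-module on the contractible orbits. As in [Va], each Floer solution is weighted by $T$ to the power of its topological energy. Equivalently, $CF(H)$ is the part of nonnegative action in the usual complex over $\Lambda$. Write $HF(H)$ for its cohomology. Monotone homotopies give continuation maps for $H\le H'$.

Weak⁺ monotonicity controls sphere bubbling [HS, S, R1]. In the convex case we use almost complex structures that near infinity equal a fixed $\mathbb T$-invariant $J$ with $dr\circ J=-r\alpha$. Near infinity all our equations have the form $(du-X_\beta)^{0,1}=0$, where $\beta$ is a $\mathfrak t$-valued one-form. There
$$-d\big(d(r\circ u)\circ j\big)=\tfrac12|du-X_\beta|^2\,\mathrm{vol}-(r\alpha)(X_{d\beta}).$$
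So the maximum principle holds when $-d\beta/\mathrm{vol}$ takes values in $\overline{\mathfrak t_+}$, as it does for monotone data; compare [R2].

For compact $K$, let $\chi_K$ be $0$ on $K$ and $+\infty$ elsewhere. Thus $\chi_\emptyset=\infty$. If $f\in\mathcal F$ or $f=\chi_K+s$, the regular Hamiltonians $H\prec f$ form a directed set. Define
$$V(f)=\varinjlim_{H\prec f}HF(H).$$

**(F1) Continuation and constants.** For $f\le g$ there are functorial maps $\kappa:V(f)\to V(g)$. Adding a constant $s$ gives a natural isomorphism $\sigma_s:V(f)\to V(f+s)$. For $s\ge0$, the map $\kappa:V(f)\to V(f+s)$ equals $T^s\sigma_s$.

Consequently $\kappa\otimes\Lambda$ is an isomorphism when $g-f$ is bounded. Also $T$ is invertible on $V(\infty)$, and $V(\infty)=\mathcal S$. We write $\iota:V(f)\to\mathcal S$ for the continuation map and $L(f)$ for its image. Then
$$L(f)\subset L(g)\ \text{ for } f\le g,\qquad L(f+s)=T^{-s}L(f).$$

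**(F2) Products.** Let $\mathcal C\subset\mathcal F$ be a vector space of smooth, pairwise Poisson commuting functions. For $f,g\in\mathcal C$ there are associative products
$$V(f)\otimes V(g)\to V(f+g).$$
They commute with $\kappa$ in each variable, and $\iota(vw)=\iota(v)\iota(w)$. For $\rho\succ0$ in $\mathcal C$ there are units $1_\rho\in V(\rho)$, compatible with $\kappa$. They satisfy $\iota(1_\rho)=1$ and $1_\rho\, v=\kappa(v)\in V(f+\rho)$ for $v\in V(f)$.

This is the pair-of-pants product with its usual energy estimate; see [MS, Chapter 12] and [KS]. It is defined by the flat connection $(f-\varepsilon\rho)\beta_1+(g-\varepsilon\rho)\beta_2$, with strictly monotone homotopies to regular Hamiltonians attached at the ends. Here the $\beta_i$ are closed one-forms, and $\rho\succ0$ is a function of $\mu$ that is constant on a large compact set. For commuting $f_i$, the curvature of $\sum f_i\beta_i$ is $\sum f_i\,d\beta_i$. So the monotone connections of this form are a convex set, and the usual homotopies proving the identities are defined over $\Lambda_0$.

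**(F3) Seidel isomorphisms** [S, R1, R2]. Let $\ell=\mu_\xi+s$ with $\xi\in\mathfrak t_{\mathbb Z}$ and $s\in\mathbb R$. For $\mathbb T$-invariant $f$ there are isomorphisms $\sigma_\ell:V(f)\to V(f+\ell)$ that commute with $\kappa$ and satisfy
$$\iota\circ\sigma_\ell=T^{-s}(z^{\xi})^{-1}\,\iota .$$
This formula normalizes $z^\xi$. We have $z^\xi z^\eta=\pm z^{\xi+\eta}$.

These maps come from composing orbits and Floer solutions with the loop $\phi_t=\exp(t\xi)$. This identifies $CF(H)$ with $CF(\ell+H_t\circ\phi_t^{-1})$ and preserves topological energies.

**Relative symplectic cohomology.** Choose a cofinal sequence $H_1\prec H_2\prec\cdots\prec\chi_K$. Let $\operatorname{tel}_K$ be the mapping telescope of the complexes $CF(H_n)$. It is a complex of free $\Lambda_0$-modules with cohomology $V(\chi_K)$. Writing $\widehat D=\varprojlim_s D/T^sD$, one defines
$$SH_M(K;\Lambda_0)=H(\widehat{\operatorname{tel}}_K).$$

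Since $\mathcal S=\varinjlim_sV(\chi_K+s)$, the map $\iota$ identifies $V(\chi_K)\otimes\Lambda$ with $\mathcal S$. Completion therefore induces the restriction map $\mathcal S\to SH_M(K;\Lambda)$. This is a unital algebra homomorphism [TV, AGV], a fact we use only for the words "as algebras" in Theorem A.

Finally, let $f,\rho,h\in\mathcal F$ with $\rho\succ0$, $h\ge0$, $h+1\succ0$ and $h^{-1}(0)=K$. Cofinality gives
$$\mathcal S=\varinjlim_nV(f+n\rho),\qquad V(\chi_K)=\varinjlim_nV(nh).\tag{2.1}$$

## 3. Three lemmas

Call a subset of $\mathcal S$ **bounded** if it lies in a finitely generated $\Lambda_0$-submodule.

**Lemma 3.1.** *Let $f\in\mathcal F$.*

1. *$L(f)$ is bounded and spans $\mathcal S$ over $\Lambda$. In particular $\dim\mathcal S<\infty$.*
2. *For each $\rho\succ0$ in $\mathcal F$ there is an integer $N\ge0$ such that $\kappa:V(f)\to V(f+N\rho)$ kills $\ker\iota$.*

*Proof.* Choose a regular $H\succ f$. Then $\iota$ factors through $HF(H)$. This module is finitely generated, since it is the cohomology of a finite free complex over a valuation ring. So $L(f)$ is bounded.

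The image of $HF(H)$ in $\mathcal S$ is finitely generated and torsion-free, hence free. So the kernel of $HF(H)\to\mathcal S$ is a direct summand, and is finitely generated. By (2.1) it dies in $V(f+N\rho)$ for some $N$. This proves (2).

Fix $\xi\in\mathfrak t_+\cap\mathfrak t_{\mathbb Z}$. The $\Lambda$-spans of $L(n\mu_\xi)$, for $n\in\mathbb Z$, increase with $n$ and exhaust $\mathcal S$. By (F3) they all have the same finite dimension, so they all equal $\mathcal S$. Since $f\ge n\mu_\xi-s$ for some $n\in\mathbb Z$ and $s\in\mathbb R$, the module $L(f)$ also spans $\mathcal S$. ∎

**Lemma 3.2.** *Let $D$ be a complex of torsion-free $\Lambda_0$-modules. Suppose that the torsion submodule $\Theta\subset H(D)$ is killed by $T^c$. Then $H(\widehat D)=\widehat{H(D)}$, and there is an exact sequence*
$$0\to\Theta\to H(\widehat D)\to\widehat{H(D)/\Theta}\to0 .$$

*Proof.* For each $s>0$ there is an exact sequence
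$$0\to H(D)/T^s\to H(D/T^sD)\to\ker\big(T^s|_{H(D)}\big)\to0 .$$
On the right-hand terms, the transition map from $s+c$ to $s$ is multiplication by $T^c$, which is zero. On the left-hand terms the transition maps are surjective. Hence $\varprojlim H(D/T^sD)=\widehat{H(D)}$ and $\varprojlim^1H(D/T^sD)=0$. The Milnor sequence gives the first claim.

Since $H(D)/\Theta$ is torsion-free, the sequence $0\to\Theta\to H(D)\to H(D)/\Theta\to0$ stays exact modulo $T^s$. For $s\ge c$ its first term is unchanged. Taking the inverse limit gives the second claim. ∎

The next lemma applies Varolgunes' zero-energy argument [Va, §4].

**Lemma 3.3.** *Let $x=\mu_\xi+\mathrm{const}$ with $\xi\in\mathfrak t_+$. Let $f,g\in\mathcal F$ be functions of $x$, with $f\ge g$ on $\{x\le0\}$ and $f\le g$ on $\{x\ge0\}$. Then there is a long exact sequence*
$$\cdots\to V(\min(f,g))\xrightarrow{(\kappa,\kappa)}V(f)\oplus V(g)\xrightarrow{\kappa-\kappa}V(\max(f,g))\to\cdots$$

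*Proof.* Put $m=\min(f,g)$, and fix $\rho=x+\text{const}\ge1$. For small generic $\varepsilon>0$, choose smooth admissible functions $m_\varepsilon,F,G$ of $x$ within $\varepsilon^2$ of $m-\varepsilon\rho$, $f-m$ and $g-m$, respectively. We can arrange that $F,G\ge0$ and that, for some $\delta>0$,
$$\{F>0\}=\{x<-\delta\},\qquad\{G>0\}=\{x>\delta\}.$$

Let $H$ be a generic, compactly supported, $C^1$-small, time-dependent perturbation of $m_\varepsilon$. Then $H$, $H+F$, $H+G$ and $H+F+G$ are regular. The unperturbed flows preserve $x$. So we may assume that $x$ varies by less than $\delta$ along every 1-periodic orbit of these four Hamiltonians.

Monotone interpolation gives a homotopy commutative square
$$\begin{array}{ccc}CF(H)&\longrightarrow&CF(H+F)\\ \downarrow&&\downarrow\\ CF(H+G)&\longrightarrow&CF(H+F+G).\end{array}$$
We claim that its total complex is acyclic. It is finite and free over the local ring $\Lambda_0$, so it suffices to check this modulo $\Lambda_{>0}$.

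Modulo $\Lambda_{>0}$, only solutions of zero topological energy count. These are the stationary cylinders over orbits along which the Hamiltonian does not change. They are regular and have index zero, because $F$ and $G$ vanish to infinite order on their zero sets. So the Floer differentials and the diagonal homotopy vanish. The horizontal maps are the identity on orbits in $\{x\ge-\delta\}$ and zero on the others. The vertical maps are the identity on orbits in $\{x\le\delta\}$ and zero on the others.

The total complex therefore splits as a sum over loops.

- An orbit in $\{|x|\le\delta\}$ occurs at all four corners. It contributes the acyclic complex $\mathbb F\to\mathbb F^2\to\mathbb F$.
- An orbit meeting $\{x>\delta\}$ lies in $\{x>0\}$. Its occurrences are paired by horizontal isomorphisms.
- An orbit meeting $\{x<-\delta\}$ lies in $\{x<0\}$. Its occurrences are paired by vertical isomorphisms.

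This proves the claim, so the square gives a long exact sequence.

Now let $\varepsilon\to0$ along a rapidly decreasing sequence. The four sequences of Hamiltonians increase, and they are cofinal below $m$, $f$, $g$ and $\max(f,g)$. Monotone continuation data form a convex set, so successive squares are joined by homotopy commutative cubes, as in [Va, §3]. The long exact sequences thus form a direct system. Its limit is the required sequence. ∎

## 4. The uniform estimate

**Proposition 4.1.** *Let $p\in\Sigma$ and $\xi\in\mathfrak t_+\cap\mathfrak t_{\mathbb Z}$, and put $x=\mu_\xi-\langle p,\xi\rangle$. There is $C\ge0$ such that*
$$T^Ce_p\in L(-n|x|)\qquad\text{for all integers }n\ge0 .$$

*Proof.* Put $y=T^{-\langle p,\xi\rangle}z^\xi$. By (F3), for invariant $f$ and $j\in\mathbb Z$,
$$L(f+jx)=y^{-j}L(f).\tag{4.1}$$
All eigenvalues of $y$ on $\mathcal S_p$ have valuation zero. So its characteristic polynomial there has coefficients in $\Lambda_0$, and the constant term is a unit. By the Cayley–Hamilton theorem, the set $\{y^je_p:j\in\mathbb Z\}$ is bounded.

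*Step 1: compatible lifts.* Put
$$m_j=\max(jx,(j+1)x)=m_0+jx,$$
and fix $\rho=x+\text{const}\succ0$. By Lemma 3.1(2) there is an integer $N\geq 0$ such that $V(m_0)\to V(m_0+N\rho)$ kills $\ker\iota$. Applying $\sigma_{jx-N\rho}$ shows that, for this one $N$,
$$\kappa:V(m_j-N\rho)\to V(m_j)\quad\text{kills }\ker\iota\text{ for every }j\in\mathbb Z.\tag{4.2}$$

Since $L(-N\rho)$ spans $\mathcal S$, there is $C\ge0$ with $T^Cy^je_p\in L(-N\rho)$ for all $j$. By (4.1) we can choose
$$a_j'\in V(jx-N\rho)\quad\text{with}\quad\iota(a'_j)=T^Ce_p .$$
Let $a_j\in V(jx)$ be the image of $a_j'$. The images of $a'_j$ and $a'_{j+1}$ in $V(m_j-N\rho)$ differ by an element of $\ker\iota$. By (4.2),
$$a_j\text{ and }a_{j+1}\text{ have the same image in }V(m_j).\tag{4.3}$$

*Step 2: gluing.* Fix $n$, and put $f_j=\min(-nx,jx)$ for $j\ge-n$. We construct classes $b_j\in V(f_j)$ that map to $a_j\in V(jx)$. Start with $b_{-n}=a_{-n}$.

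The pair $f_j$, $(j+1)x$ satisfies the hypothesis of Lemma 3.3, and
$$\min\big(f_j,(j+1)x\big)=f_{j+1},\qquad\max\big(f_j,(j+1)x\big)=m_j .$$
Since $f_j\le jx\le m_j$, the class $b_j$ has the same image in $V(m_j)$ as $a_j$. By (4.3) this is also the image of $a_{j+1}$. Exactness gives $b_{j+1}\in V(f_{j+1})$ mapping to $(b_j,a_{j+1})$.

Finally, $f_n=-n|x|$ and $\iota(b_n)=T^Ce_p$. ∎

**Theorem 4.2.** *Every special fibre is nonempty. There is $C\ge0$ such that for all $p\in\Sigma$ and all $f\in\mathcal F$,*
$$T^{\,C-\min_{Z_p}f}\;e_p\in L(f).$$

*Proof.* Since $\Sigma$ is finite, we may fix $p$. Since $\mathfrak t_+$ is an open cone, $\mathfrak t$ has a basis $\xi_1,\dots,\xi_d$ in $\mathfrak t_+\cap\mathfrak t_{\mathbb Z}$. Put $x_i=\mu_{\xi_i}-\langle p,\xi_i\rangle$, and let $C_i$ be the constant from Proposition 4.1. The function $\psi=\sum_i|x_i|$ is proper and has zero set $Z_p$.

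Given $n$, choose smooth admissible functions $g_i$ of $x_i$ with $-n|x_i|\le g_i\le1-n|x_i|$. They Poisson commute, and $T^{C_i}e_p\in L(g_i)$. Since $e_p$ is idempotent, (F2) gives
$$T^{\sum C_i}e_p\in L\Big(\sum_i g_i\Big)\subset L(d-n\psi).$$

Suppose that $f\ge0$ on $Z_p$. On the closed set $\{f\le-1\}$, the function $\psi$ is bounded away from zero and $|f|/\psi$ is bounded. So $-n\psi\le f+1$ on $M$ for large $n$. Hence
$$T^Ce_p\in L(f),\qquad\text{where } C=d+1+\sum_i C_i .$$

If $Z_p$ were empty, this would apply to every constant function. We would get $\Lambda e_p\subset L(0)$, contradicting Lemma 3.1(1). So $Z_p\neq\emptyset$, and the general statement follows by adding a constant to $f$. ∎

*Proof of Theorem D.* In our notation the spectral invariant is
$$c(e,f)=\inf\{s:T^se\in L(-f)\}.$$
Theorem 4.2, applied to $-f$, gives the upper bound. The triangle inequality $c(e_p,f)+c(e_p,-f)\ge c(e_p,0)$ then gives the lower bound, after enlarging $C$. It follows that
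$$\lim_{n\to\infty}c(e_p,nf)/n\le\max_{Z_p}f ,$$
which is superheaviness.

Let $q\notin\Sigma$. Choose a smooth function $f$ of $\mu$ that equals $1$ on $\mu^{-1}(q)$ and $0$ on $Z$. Summing Theorem 4.2 over $p$ gives $c(1,nf)\le C$. Hence $c(e,nf)\le c(e,0)+C$ for every nonzero idempotent $e$. So $\lim_n c(e,nf)/n\le0<1$, and $\mu^{-1}(q)$ is not $e$-heavy. ∎

## 5. Proof of Theorem A

Let $C$ be as in Theorem 4.2. In both parts we use a smooth $h\in\mathcal F$ with $h\ge0$, $h^{-1}(0)=K$ and $h+1\succ0$. Put $\rho=1$ in the closed case and $\rho=h+1$ in the convex case.

By Lemma 3.1(2) there is $N\ge1$ such that $V(\rho)\to V(N\rho)$ kills $\ker\iota$. In the closed case $N$ does not depend on $K$. Applying this to $\kappa(w)-\lambda1_\rho$ gives the following:
$$\text{if }w\in V(0),\ \lambda\in\Lambda_0\text{ and }\iota(w)=\lambda\cdot1,\text{ then }\kappa(w)=\lambda\,1_{N\rho}\text{ in }V(N\rho).\tag{5.1}$$

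### Part (1)

Let $\mathcal S_{\rm in}$ be the sum of the $\mathcal S_p$ with $Z_p\subset K$, and let $\mathcal S_{\rm out}$ be the sum of the others. Choose $h$ to equal $1$ on the special fibres disjoint from $K$. Then $h$ has a constant value $h_p\in\{0,1\}$ on each $Z_p$. For every $n\ge0$, Theorem 4.2 provides
$$w_p^\pm\in V(\pm nh)\quad\text{with}\quad\iota(w_p^\pm)=T^{\,C\mp nh_p}\,e_p .$$
We apply (F2) to the span of $h$ and $1$.

*Step 1: the torsion of $V(\chi_K)$ is killed by $T^{2C+N}$.*

By (2.1), a torsion class comes from some $v\in V(nh)$ with $\iota(v)=0$. Put $w=\sum_pw_p^+w_p^-\in V(0)$. Then $\iota(w)=T^{2C}\cdot 1$, so $w$ maps to $T^{2C}1_{N\rho}$ by (5.1). Each $w_p^-v\in V(0)$ lies in $\ker\iota$, so it maps to zero in $V(N\rho)$, again by (5.1). Therefore, in $V(nh+N\rho)$,
$$T^{2C}\kappa(v)=\kappa(w)\,v=\kappa(wv)=\sum_pw_p^+\,\kappa(w_p^-v)=0 .$$
Since $nh+N\rho\le\chi_K+N$, the claim follows from (F1).

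*Step 2: the image $L=L(\chi_K)=\bigcup_nL(nh)$.*

If $Z_p\cap K=\emptyset$, multiplication by $w_p^+$ shows that $T^{C-n}e_pL(0)\subset L$ for all $n$. Since $L(0)$ spans $\mathcal S$, we get $\mathcal S_p\subset L$. Hence
$$L=\mathcal S_{\rm out}\oplus L',\qquad L'=L\cap\mathcal S_{\rm in}.$$

If $Z_p\subset K$, multiplication by $w_p^-$ shows that $T^Ce_pL(nh)\subset L(0)$ for all $n$. Hence $T^CL'\subset L(0)$, so $L'$ is bounded. It also spans $\mathcal S_{\rm in}$. Thus $L'$ is a bounded open submodule of a finite-dimensional space over the complete field $\Lambda$, and so it is $T$-adically complete. The completion of $\mathcal S_{\rm out}$ is zero. Therefore $\widehat L=L'$.

*Step 3: completion.*

The torsion submodule $\Theta$ of $V(\chi_K)$ is $\ker\iota$, so $V(\chi_K)/\Theta=L$. By Step 1, Lemma 3.2 applies to $\operatorname{tel}_K$. It gives an exact sequence
$$0\to\Theta\to SH_M(K;\Lambda_0)\to L'\to0 .$$
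This proves the torsion bound. After tensoring with $\Lambda$, the restriction map becomes the projection $\mathcal S\to\mathcal S_{\rm in}$. ∎

### Part (2)

By averaging, choose $h$ to be $\mathbb T$-invariant. Choose a smooth admissible function $g\ge0$ of $\mu$ with $g^{-1}(0)=Z$. Then $g$ and $h$ Poisson commute. By (2.1), the map $V(\chi_K)\to V(\chi_{K\cap Z})$ is the direct limit of the maps
$$\kappa_n:V(nh)\to V(nh+ng).$$

Summing Theorem 4.2 over $p$ gives $w\in V(-ng)$ with $\iota(w)=T^C\cdot1$. Multiplication by $w$ maps $V(nh+ng)$ to $V(nh)$. Its two composites with $\kappa_n$ are both multiplication by $\kappa(w)\in V(0)$. By (5.1), each composite agrees with multiplication by $T^C$ after a further continuation that adds $N\rho$.

We have $nh+N\rho\le\chi_K+N$ and $nh+ng+N\rho\le\chi_{K\cap Z}+N$. So by (F1), $T^{C+N}$ kills the kernel and the cokernel of $V(\chi_K)\to V(\chi_{K\cap Z})$.

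The cone of $\operatorname{tel}_K\to\operatorname{tel}_{K\cap Z}$ therefore has cohomology killed by $T^{2(C+N)}$. By Lemma 3.2 the same holds for its completion. So the completed cone is acyclic after tensoring with $\Lambda$. ∎

## 6. Negative line bundles

Now let $M=E$, let $\mathbb T=S^1$ rotate the fibres, and let $\mu^{-1}(0)=B$. Write $z$ for the Seidel element of the positive generator. We use the following theorem of Ritter [R1], in the form recalled in [Ve, §3].

**Ritter's theorem.** *For regular $H$ of slope in $(0,1)$, the PSS map identifies $HF(H)\otimes\Lambda$ with $QH(E)$. Continuation that increases the slope by one, followed by the inverse Seidel isomorphism, is quantum multiplication by $\eta\,c_1^E$, for a scalar $\eta$ of valuation zero. The algebra map $QH(E)\to SH(E)$ is surjective with kernel $QH_0(E)$.*

By (F3), $z$ is the image of $\eta\,c_1^E$. So $\Sigma$ is the set of valuations of the nonzero eigenvalues of $c_1^E$, and
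$$\mathcal S_p=\bigoplus_{\operatorname{val}\lambda=p}QH_\lambda(E).$$

### 6.1. Proof of Corollary B

The first assertion is now (1.2).

For the second, recall the definitions in [Ve]. One takes an increasing sequence of regular Hamiltonians $H_n$ with $|H_n|<s$ on $D_b$, for a fixed $s$. Outside $D_b$ they are linear in $\mu$, with slopes tending to infinity. Let $(SC,\partial)$ be their telescope over $\Lambda$, and let $(\widehat{SC},\widehat\partial)$ be its completion. Then
$$\overline{SH}(D_b)=\overline{\ker\partial}\big/\overline{\operatorname{im}\partial}\ \subset\ \ker\widehat\partial\big/\overline{\operatorname{im}\widehat\partial}=\widehat{SH}(D_b).$$
This is an inclusion because the two denominators are equal.

Put $V'=\varinjlim HF(H_n)$. Continuation, combined with a shift by $s$, gives maps in both directions between $V'$ and $V(\chi_{D_b})$. Both composites are $T^{2s}$. So the torsion of $V'$ is killed by a power of $T$, and the image of $V'$ in $\mathcal S$ lies between $T^sL(\chi_{D_b})$ and $T^{-s}L(\chi_{D_b})$.

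Steps 2 and 3 of Section 5 therefore apply to this telescope. They show that $\mathcal S\to H(\widehat{SC})$ is surjective with kernel $\mathcal S_{\rm out}$. In particular $H(\widehat{SC})\cong SH_E(D_b;\Lambda)$.

The continuous map of Banach spaces $\widehat\partial:\widehat{SC}\to\ker\widehat\partial$ thus has finite-dimensional cokernel. By the open mapping theorem its image is closed. So $\widehat{SH}(D_b)=H(\widehat{SC})$.

Finally, the surjection $\mathcal S\to\widehat{SH}(D_b)$ factors through the subspace $\overline{SH}(D_b)$. Hence the two theories coincide. ∎

### 6.2. Proof of Theorem C

Call a continuous piecewise linear function of $\mu$, with finitely many pieces, **slow** if all its slopes lie in $[0,1]$ and its last slope is positive.

**Lemma 6.1.** *If $f\le g$ are slow and agree on $B$, then $\kappa:V(f)\to V(g)$ is an isomorphism.*

*Proof.* Approximate $f$ and $g$ cofinally from below by smooth admissible functions $f_i\le g_i$ of $\mu$ that agree near $B$ and have derivatives in $(0,1)$. The circle acts freely off $B$, so all their 1-periodic orbits lie in $B$. Add to both the same small generic perturbation supported near $B$.

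The two resulting regular Hamiltonians have the same orbits and agree near them. So the continuation map is the identity modulo $\Lambda_{>0}$, and is an isomorphism. Now take the direct limit. ∎

**Lemma 6.2.** *The PSS map identifies $P:=V(\mu)$ with $H^*(E;\Lambda_{>0})\subset QH(E)$.*

*Proof.* Put $Q=H^*(E;\Lambda_0)$. Let $\varphi>0$ be an admissible Morse function of slope one. We use the standard filtered form of the PSS isomorphism for small Hamiltonians: the PSS map $Q\to HF(\varepsilon\varphi)$ has kernel and cokernel killed by $T^{O(\varepsilon)}$.

For a fixed large $s$ there are continuation maps
$$V(\varepsilon\mu-\varepsilon s)\to HF(\varepsilon\varphi)\to V(2\varepsilon\mu+\varepsilon s).$$
By Lemma 6.1 and (F1), both outer terms are identified with $P$, and the composite is $T^{2\varepsilon s}$.

Letting $\varepsilon\to0$, we find that $\Lambda_{>0}$ kills the torsion of $P$. We also find that the image of $P$ in $QH(E)$ lies between $\Lambda_{>0}Q$ and $Q$.

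Every element of $V(\mu)$ comes from $V(\mu-t)$ for some $t>0$, so $P=\Lambda_{>0}P$. A torsion element is thus $T^t$ times another torsion element, and so it vanishes. It follows that $P=\Lambda_{>0}Q$. ∎

Put $\tau=\max(0,\mu-b)$. Lemma 6.1 identifies $V(\tau)$ with $P$. By Ritter's theorem, and since $P$ is torsion-free, the composite
$$V(\tau)\xrightarrow{\kappa}V(\tau+\mu)\xrightarrow{\sigma_\mu^{-1}}V(\tau)$$
is multiplication by $\eta\,c_1^E$. We denote this operator by $z$ as well.

For $j\in\mathbb Z$, put $s_j=b$ if $j\ge0$ and $s_j=a$ if $j<0$. Define
$$g_j=\tau+j(\mu-s_j),\qquad u_j=T^{js_j}\zeta^{-j}.$$
Then
$$g_{j+1}-g_j=\mu-s_j,\qquad\zeta\, u_{j+1}=T^{s_j}u_j .$$
The $u_j$ form a $\Lambda_0$-basis of $R=\Lambda_0[T^{-a}\zeta,T^b\zeta^{-1}]$. We use (F3) to identify $V(g_j)$ with a copy of $P$, written $Pu_j$.

*Overlaps.* The functions $\tau-s_j\le\tau+\min(0,\mu-s_j)$ are slow and agree on $B$. By Lemma 6.1 and (F3), we get isomorphisms
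$$P\cong V(g_j-s_j)\xrightarrow{\ \kappa\ }V(\min(g_j,g_{j+1})).$$
Under this identification, continuation to $V(g_j)$ is $q\mapsto T^{s_j}q\,u_j$. Continuation to $V(g_{j+1})$ is $q\mapsto zq\,u_{j+1}$.

*Induction.* For $i\le j$, put $G_{i,j}=\max(g_i,\dots,g_j)$. The numbers $s_j$ are nondecreasing in $j$. Hence
$$G_{i,j}=g_j\le g_{j+1}\ \text{ on }\{\mu\ge s_j\},\qquad g_{j+1}\le g_j\le G_{i,j}\ \text{ on }\{\mu\le s_j\}.$$
So Lemma 3.3 applies to the pair $G_{i,j}$, $g_{j+1}$. Their minimum is $\min(g_j,g_{j+1})$, and their maximum is $G_{i,j+1}$.

The map $P\cong V(g_j-s_j)\to V(G_{i,j})$ is injective. Indeed, $P$ is torsion-free, and the two functions differ by a bounded amount. The long exact sequence therefore reduces to
$$0\to P\to V(G_{i,j})\oplus Pu_{j+1}\to V(G_{i,j+1})\to0 .$$
By induction, $V(G_{i,j})$ is the quotient of $\bigoplus_{l=i}^{j}Pu_l$ by the elements
$$T^{s_l}q\,u_l-zq\,u_{l+1}=(\zeta-z)\,q\,u_{l+1},\qquad q\in P,\quad i\le l<j .$$
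These presentations are induced by the continuation maps $V(g_l)\to V(G_{i,j})$. They are therefore compatible as the interval $[i,j]$ grows.

*The limit.* Let $K=\{a\le\mu\le b\}$. The functions $G_{-n,n}$ vanish on $K$ and increase cofinally to $\chi_K$. Hence
$$V(\chi_K)=(P\otimes R)/(\zeta-z).$$
The operator $\zeta-z$ is injective on $P\otimes R\subset QH(E)[\zeta^{\pm1}]$, because it is monic in $\zeta$. Thus $\operatorname{tel}_K$ and the two-term complex
$$P\otimes R\xrightarrow{\ \zeta-z\ }P\otimes R$$
are both torsion-free complexes with cohomology $V(\chi_K)$. By Step 1 of Section 5, the torsion of this module is killed by a power of $T$. Applying Lemma 3.2 to each complex gives
$$SH_E(K;\Lambda_0)=\widehat{V(\chi_K)}=\widehat{P\otimes R}\big/(\zeta-z).$$

The module $\widehat{P\otimes R}$ consists of the series $\sum q_ju_j$ with $q_j\in P$ and $\operatorname{val}q_j\to\infty$ as $|j|\to\infty$. In any nonzero such series the least valuation is attained, and it is positive. So $\widehat{P\otimes R}=P\otimes\mathcal O_{a,b}$.

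Finally, $\zeta\mapsto\eta\zeta$ is an automorphism of $\mathcal O_{a,b}$. It carries $\zeta-z$ to a unit multiple of $\zeta-c_1^E$. This proves Theorem C. ∎
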